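\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Moving solitons in a relativistic plasma]{Moving electromagnetic solitons \\
in a relativistic cold plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study circularly polarized solitary waves of the one-dimensional relativistic Euler--Maxwell system for a cold plasma with immobile ions. Moving waves of this kind have been computed since 1979, but their existence has not been proved, and conflicting claims have been made about the waves without nodes. For every speed $0<V<1$ and every $p\geq 1$, we construct a solitary wave whose vector potential has exactly $p$ nodes. For each $p$, the wave is smooth if it is slow enough or fast enough. In general it may carry finitely many electron sheets, and we show that these cannot always be avoided. We also prove that nodeless single-hump waves do not form a continuous spectrum at any positive speed, and that no nodeless wave exists at speeds close to the speed of light.
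\end{abstract}

\maketitle

\section{Introduction}

An intense laser pulse in a cold plasma with immobile ions is described, in one space dimension, by the relativistic Euler--Maxwell system:
\begin{equation}
\label{EM}
\begin{cases}
n_t + (nP/\gamma)_x = 0, \\
P_t + (\gamma - \phi)_x = 0, \\
\phi_{xx} = n - 1, \\
\mathcal{A}_{tt} - \mathcal{A}_{xx} + (n/\gamma) \mathcal{A} = 0,
\end{cases}
\qquad \gamma = \sqrt{1 + P^2 + |\mathcal{A}|^2},
\end{equation}
where $n$ and $P$ are the density and the longitudinal momentum of the electrons, $\phi$ is the electrostatic potential, and $\mathcal{A} \in \mathbb{C}$ is the transverse vector potential. The speed of light and the plasma frequency are equal to one.

A solitary wave of (\ref{EM}), traditionally called a soliton, is a packet of light trapped in a long plasma wave which the packet itself excites. Such structures are seen in simulations of laser--plasma interaction \cite{Bulanov}, and their remnants have been detected in experiments \cite{Borghesi}; see \cite{FB05} for a review. A soliton is labeled by its speed $V$, its frequency $\omega$, and the number $p$ of nodes of the vector potential.

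Standing solitons with $p = 0$ are explicit and exist for all $\frac{2}{3} < \omega^2 < 1$ \cite{Esirkepov}. Moving solitons were found numerically by Kozlov, Litvak, and Suvorov \cite{Kozlov} and by Kaw, Sen, and Katsouleas \cite{Kaw}. They were studied by formal asymptotic methods in \cite{Kuehl,Sudan}, and their branches in the $(V,\omega)$ plane were computed in \cite{FB01,Poornakala}. According to the picture summarized in \cite{FB05}, solitons with $p \geq 1$ occur at discrete frequencies once the speed exceeds a small critical value, whereas solitons with $p = 0$ fill an interval of frequencies at every speed. This continuous spectrum was reported in \cite{Poornakala} and adopted in later work, e.g., \cite{Saxena}. It was disputed by S\'anchez-Arriaga and Siminos \cite{SAS}, whose dimension count and high-precision computations indicate that nodeless solitons survive only in the limits of zero speed or zero amplitude. They also located solitons with up to twenty nodes at $V = 0.1$ from the sign changes of a numerically computed shooting function.

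To our knowledge, none of these statements about moving solitons has been proved. The difficulty is that, for $V > 0$, the state of rest is a saddle-center of a Hamiltonian system with two degrees of freedom. A soliton requires its one-dimensional stable and unstable manifolds to coincide, so that it is an embedded soliton in the sense of \cite{YMK}. The general theory in \cite{MHO} describes what happens near such an orbit once one is known. Nonexistence is also delicate, because the distance between the two manifolds is expected to be exponentially small for small amplitudes, and such a distance does vanish along sequences of parameters in other models \cite{BGP}.

{\em Our goal is to prove that moving solitons of the full system (\ref{EM}) exist with any positive number of nodes, and to decide whether the nodeless solitons have a continuous spectrum.} We regard the light wave as a bound state of a Schr\"odinger operator whose potential is created by the plasma wave, and we count its oscillations up to the crest of that wave. Two exact monotonicity formulas make this count a continuous function of the frequency, with no restriction on the amplitude. We obtain a soliton for every $V \in (0,1)$ and every $p \geq 1$. It is smooth for $V$ near $0$ and near $1$, so that there is no critical speed below which the smooth $p$-node solitons disappear. In the remaining range, the density may contain finitely many electron sheets. For $p = 0$, we show that the continuous spectrum does not exist at any positive speed. For $V$ near $1$, we exclude nodeless solitons altogether, however small their amplitude.

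Stopping the unstable orbit at the crest is the numerical procedure of \cite{SAS}. Shooting arguments for Hamiltonian systems with indefinite kinetic energy go back to Hofer and Toland \cite{HT}. Our nonexistence proof uses the periodic continuation of the orbit to a complex half-plane, an idea developed for a model of crystal growth in \cite{AM,HM}. We combine it with estimates for starlike functions \cite{Duren} and with a first-contact argument of the type used by Jack \cite{Jack}.

The two theorems are stated in Section \ref{sec-2}. In Section \ref{sec-3}, we analyze the unstable orbit and define the shooting function. Solitons with nodes are constructed in Section \ref{sec-4}, and nodeless solitons are treated in Section \ref{sec-5}.

\section{Main results}
\label{sec-2}

\subsection{Equations for the traveling waves}

Fix $V \in (0,1)$ and $\omega \in (0,1)$, and write
$$
\eps = \sqrt{1 - V^2}, \qquad \Omega = \omega^2, \qquad \kappa = \sqrt{1 - \Omega}.
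$$
As in \cite{Kozlov,SAS}, we seek solutions of (\ref{EM}) with
\begin{equation}
\label{TW}
\phi = U(\xi) - 1, \qquad \mathcal{A} = \eps^{-1} A(\xi) e^{-i \omega (t - Vx)/\eps}, \qquad \xi = \frac{x - Vt}{\eps},
\end{equation}
where $A$ is real, $n$ and $P$ depend only on $\xi$, and the plasma is at rest at infinity. The first two equations of (\ref{EM}) integrate to $n(V - P/\gamma) = V$ and $\gamma - VP = U$. In terms of $r = \gamma/n$, this gives
\begin{equation}
\label{fluid}
\gamma = \frac{U - V^2 r}{\eps^2}, \qquad P = \frac{V(U - r)}{\eps^2},
\end{equation}
and the remaining equations become
\begin{equation}
\label{ode}
\begin{cases}
U'' = r^{-1} U - 1, \\
A'' = (r^{-1} - \Omega) A,
\end{cases}
\qquad U^2 - A^2 = \eps^2 + V^2 r^2,
\end{equation}
with $U > 0$ and $r \geq 0$. The state of rest is $(U,A,r) = (1,0,1)$. Orbits which approach it satisfy the first integral
\begin{equation}
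\label{energy}
(U')^2 - (A')^2 = \Omega A^2 - 2(U - 1) + 2 V^2 (r - 1).
\end{equation}

At a zero of $r$, the electrons move with the speed of the wave. We continue an orbit through such a point by the elastic reflection
\begin{equation}
\label{reflection}
(U',A') \mapsto (U',A') + \sigma (U,A), \qquad \sigma = -\frac{2Z}{\eps^2} \geq 0,
\end{equation}
where $Z = UU' - AA' = V^2 r r'$ is evaluated before the reflection. This map reverses the sign of $Z$ and preserves (\ref{energy}). We call a zero of $r$ a {\em sheet}.

\begin{remark}
If the sheets are located at $\xi_j$, we put $n/\gamma = r^{-1} + \sum_j \sigma_j \delta(\xi - \xi_j)$. Then (\ref{TW}) and (\ref{fluid}) solve (\ref{EM}) in the sense of distributions, with $P$, $\phi$, $\mathcal{A}$ continuous and $n$ a positive measure. Each sheet is a layer of electrons carried by the wave, and the conservation of (\ref{energy}) is the balance of longitudinal momentum across it. Charged planes also occur in electrostatic structures of a cold plasma \cite{Rajawat}.
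\end{remark}

A {\em soliton} is a nonconstant solution of (\ref{ode}) and (\ref{reflection}) on $\mathbb{R}$ such that $(U,A,U',A') \to (1,0,0,0)$ as $|\xi| \to \infty$. Its {\em nodes} are the zeros of $A$. It is {\em smooth} if it has no sheets, in which case it gives a real-analytic solution of (\ref{EM}) with $n > 0$. It is {\em single-hump} if $U' > 0$ to the left of some point and $U' < 0$ to the right. Single-hump solitons form the class considered in \cite{FB05}.

\subsection{Existence and nonexistence of solitons}

Our first result concerns solitons with nodes.

\begin{theorem}
\label{theorem-existence}
For every $V \in (0,1)$, there is a sequence $1 > \Omega_1 > \Omega_2 > \dots$, converging to zero, such that the system (\ref{ode}) with $\Omega = \Omega_p$ has an exponentially localized single-hump soliton with exactly $p$ nodes. The function $U$ is even and $A$ has the parity of $p$. This soliton is smooth in each of the following cases:
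\begin{enumerate}
\item[(a)] $1 - V \leq [11(p+2)]^{-2}$;
\item[(b)] $V \leq V_p$, where $V_p > 0$ depends only on $p$.
\end{enumerate}
On the other hand, for each fixed $V$ with $V^2 > \frac{1}{2}$, smooth single-hump solitons exist for only finitely many $p$.
\end{theorem}

The second result shows that the case $p = 0$ is different.

\begin{theorem}
\label{theorem-nodeless}
For every $V \in (0,1)$, the set of $\Omega \in (0,1)$ for which (\ref{ode}) has a nodeless single-hump soliton has no accumulation point in $[0,1)$. Moreover, there is $V_0 < 1$ such that, for $V_0 < V < 1$ and every $\Omega \in (0,1)$, the system (\ref{ode}) has no nodeless soliton, single-hump or not.
\end{theorem}

\begin{remark}
Two questions remain open. At intermediate speeds, we do not determine which of the solitons in Theorem \ref{theorem-existence} are smooth, beyond the sufficient condition in Proposition \ref{prop-sheets}. For $V \leq V_0$, we do not exclude nodeless single-hump solitons at isolated frequencies, or nodeless solitons with several humps of $U$, although the computations in \cite{SAS} found none.
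\end{remark}

\subsection{The shooting function and the plan of the proofs}

We follow the unstable orbit of the state of rest up to the first critical point $\xi_*$ of $U$, and denote by $\Theta(\Omega)$ the Pr\"ufer angle of $A/U$ at $\xi_*$. Single-hump solitons with $p$ nodes correspond to the roots of
\begin{equation}
\label{quantization}
\Theta(\Omega) = (p+1) \frac{\pi}{2}.
\end{equation}
Proposition \ref{prop-crest} shows that $\xi_*$ always exists and is a nondegenerate maximum, so that $\Theta$ is continuous. By Propositions \ref{prop-small} and \ref{prop-large}, $\Theta < \pi$ near $\Omega = 1$ and $\Theta \to \infty$ as $\Omega \to 0$, which solves (\ref{quantization}) for all $p \geq 1$. The sheets are controlled in Propositions \ref{prop-sheets}, \ref{prop-slow}, and \ref{prop-necessary}. Theorem \ref{theorem-nodeless} is obtained from Propositions \ref{prop-discrete} and \ref{prop-fast}.

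\section{The unstable orbit and the shooting function}
\label{sec-3}

\subsection{Monotonicity formulas}

We introduce the functions
\begin{align*}
g(U) &= 2 \Omega (U^2 - 1) - 3 (U - 1), \qquad G(U) = \frac{dg}{dU} = 4 \Omega U - 3, \\
h(r) &= \eps^2 (r^{-1} - 1) + 3 V^2 (r - 1) - 2 \Omega V^2 (r^2 - 1),
\end{align*}
and the quantities
\begin{align*}
S &= \frac{A}{U} \in (-1,1), & J &= L^2 + U (\Omega U - 1) A^2, \\
L &= U A' - A U' = U^2 S', & H &= \frac{Z^2}{V^2} - 2 \int_1^r h(t) t \, dt - g(U) (r^2 - 1).
\end{align*}

\begin{lemma}
\label{lem-identities}
Let $(U,A)$ satisfy (\ref{ode}), (\ref{energy}), and (\ref{reflection}). Then $L$, $J$, and $H$ are continuous at the sheets, and elsewhere
\begin{align}
\label{LZ}
L' &= (1 - \Omega U) A, & Z' &= \tfrac{1}{2} V^2 (r^2)'' = h(r) + g(U), \\
\label{JH}
J' &= G(U) A^2 U', & H' &= -G(U) (r^2 - 1) U'.
\end{align}
In addition,
\begin{equation}
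\label{convexity}
U'' \geq V - 1, \qquad 2 U^2 U'' \geq U^2 - r^2 = \frac{A^2 - \eps^2 (U^2 - 1)}{V^2}.
\end{equation}
The jumps of $U'$ are nonnegative, so that (\ref{convexity}) can be integrated across sheets.
\end{lemma}

\begin{proof}
The map (\ref{reflection}) preserves $L$ and $Z^2$ and does not decrease $U'$. The formula for $L'$ is immediate from (\ref{ode}). Next,
$$
Z' = (U')^2 - (A')^2 + r^{-1} (U^2 - A^2) - U + \Omega A^2.
$$
This equals $h(r) + g(U)$ after we substitute (\ref{energy}) and $A^2 = U^2 - 1 - V^2(r^2 - 1)$. Differentiating $J$ and $H$ with the help of (\ref{LZ}) gives (\ref{JH}). The first inequality in (\ref{convexity}) follows from $Vr < U$. With $t = r/U$, the second one reads $2(t^{-1} - 1) \geq 1 - t^2$, that is, $(t-1)^2 (t+2) \geq 0$.
\end{proof}

\subsection{Construction of the unstable orbit}

We first check that the flow with reflections is well defined on the level set (\ref{energy}). In the variable $\tau$ given by $d\xi = r \, d\tau$, the functions $U$, $A$, $r$, $E = U'$, and $B = A'$ solve the polynomial system
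\begin{equation}
\label{tau-system}
\dot{U} = r E, \quad \dot{A} = r B, \quad \dot{E} = U - r, \quad \dot{B} = (1 - \Omega r) A, \quad V^2 \dot{r} = UE - AB.
\end{equation}
By (\ref{LZ}), $V^2 \ddot{r} = \eps^2 + \mathcal{O}(r)$ on every bounded set of states. Hence there is $\delta > 0$ such that each visit to $\{ r \leq \delta \}$ has bounded duration in $\tau$ and contains at most one sheet. Therefore, as long as an orbit stays bounded, its sheets do not accumulate and it can be continued in $\xi$. Orbits also depend continuously on initial data and parameters. At a sheet with $Z \neq 0$, this follows from the implicit function theorem. Near a sheet with $Z = 0$, a neighboring orbit is reflected at most once, and its $\sigma$ is small.

The linearization of (\ref{ode}) at the state of rest has the eigenvalues $\pm \kappa$ and $\pm i \eps/V$. The unstable manifold is thus an analytic curve, parametrized by a convergent power series in $e^{\kappa \xi}$ which has real coefficients and depends analytically on $\Omega \in [0,1)$. By the symmetry $A \mapsto -A$, the series for $A$ is odd and those for $U$ and $r$ are even. Substitution in (\ref{ode}) gives, as $\xi \to -\infty$,
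\begin{equation}
\label{tail}
A \sim e^{\kappa \xi}, \qquad U - 1 \sim u e^{2 \kappa \xi}, \qquad r - 1 = (4 \Omega - 3) u e^{2 \kappa \xi} + \mathcal{O}(e^{4 \kappa \xi}),
\end{equation}
where $u = \frac{1}{2} (\eps^2 + 4 V^2 \kappa^2)^{-1} > 0$. If $\Omega = \frac{3}{4}$, then (\ref{LZ}) gives $r - 1 \sim \frac{3}{2} u^2 (\eps^2 + 4V^2)^{-1} e^{4 \kappa \xi}$. We call the continuation of this solution {\em the unstable orbit}.

Every soliton coincides with the unstable orbit up to a translation and the sign of $A$. Indeed, since $A'' = (\kappa^2 + o(1)) A$ and $A \to 0$, both $A$ and $A'$ decay exponentially. The right-hand side of (\ref{energy}) equals $-(\eps^2 V^{-2} + o(1)) (U-1)^2 + \mathcal{O}(A^2)$, so $U - 1$ and $U'$ decay exponentially too. Hence the soliton lies on the unstable manifold.

Let $(-\infty,\xi_*)$ be the maximal interval on which the unstable orbit exists and the one-sided derivatives of $U$ are positive. On this interval we often use $U$ as the variable of integration. We denote the zero of $G$ by
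$$
U_1 = \frac{3}{4 \Omega}.
$$

\begin{proposition}
\label{prop-sheets}
The following holds on $(-\infty,\xi_*)$. If $\Omega \geq \frac{3}{4}$, then $r > 1$. If $\Omega < \frac{3}{4}$, then $r < 1$, $H < 0$, and $U' \geq U - 1$ wherever $U \leq U_1$, and at any sheet we have
\begin{equation}
\label{sheet-condition}
\int_1^{\min\{U,U_1\}} |G| \, r^2 \, dU \geq 1 - V^2 (2 - \Omega).
\end{equation}
In particular, there are no sheets if
\begin{equation}
\label{no-sheets}
\Omega \geq \frac{3}{4} \qquad \mbox{or} \qquad \frac{(3 - 4 \Omega)^2}{8 \Omega} + V^2 (2 - \Omega) < 1.
\end{equation}
\end{proposition}

\begin{proof}
The stated signs of $r - 1$ hold near $-\infty$ by the expansions above. As long as $G$ and $r - 1$ have the same sign, $H$ decreases from $H(-\infty) = 0$ by (\ref{JH}). Since $H \geq 0$ whenever $r = 1$, the function $r - 1$ cannot vanish until $G$ has changed its sign. Where $r < 1$, we have $U'' > U - 1$, and integration in $U$ gives $U' \geq U - 1$.

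By (\ref{JH}), $H - g(U) = -\int_1^U G r^2 \, dU$. At $r = 0$, the definition of $H$ gives
$$
H - g(U) \geq 2 \int_0^1 h(t) t \, dt = 1 - V^2 (2 - \Omega),
$$
which implies (\ref{sheet-condition}). The integral in (\ref{sheet-condition}) is at most $-g(U_1) = (3 - 4\Omega)^2/(8 \Omega)$.
\end{proof}

Two consequences of the formula for $J'$ will be used below. First, where $\Omega U > 1$, we have $dJ/dU \leq GJ/[U(\Omega U - 1)]$. Since $\frac{d}{dU} [U^3 (\Omega U - 1)] = U^2 G$, it follows that in this range
\begin{equation}
\label{Q}
Q := \frac{J}{U^3 (\Omega U - 1)} \quad \mbox{is nonincreasing and} \quad S^2 \leq Q.
\end{equation}
Second, $J = \eps^2 K(U) + V^2 \int_1^U G \, (U^2 - r^2) \, dU$, where
$$
K(U) = \int_1^U G(t) (t^2 - 1) \, dt = (U - 1)^2 \left[ \Omega (U + 1)^2 - U - 2 \right].
$$
Put $\widehat{U} = \max\{1,U_1\}$. The part of the integral with $U \leq \widehat{U}$ is nonpositive by Proposition \ref{prop-sheets}. In the remaining part, we apply (\ref{convexity}) and integrate by parts, noting that $G \, (U')^2$ vanishes at $\widehat{U}$. This yields, for $U \geq \widehat{U}$,
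\begin{equation}
\label{J-bound}
J \leq \eps^2 K(U) + V^2 U^2 G(U) (U')^2 - 6 V^2 \int_{\widehat{U}}^U U (2 \Omega U - 1) (U')^2 \, dU,
\end{equation}
where the last integrand is positive.

\subsection{The first maximum of the potential}

The next result rules out a tangential zero of $U'$, at which the shooting function could jump.

\begin{proposition}
\label{prop-crest}
For all $V, \Omega \in (0,1)$, the point $\xi_*$ is finite and is not a sheet. Moreover, $U'(\xi_*) = 0$, $U''(\xi_*) < 0$, and $U_* = U(\xi_*)$ satisfies
\begin{equation}
\label{height}
y := \Omega U_* - 1 > \kappa^2.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $U \to \infty$ as $\xi \to \xi_*$. For $U \geq \widehat{U}$,
$$
\frac{d}{dU} \left[ U^3 (\Omega U - 1) - J \right] = G \, (U^2 - A^2) \geq \eps^2 G,
$$
so that $Q < 1$ for large $U$. By (\ref{Q}), $S^2$ then stays below a constant less than $1$. Since
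\begin{equation}
\label{U-S}
U'' = V \left( 1 - S^2 - \eps^2 U^{-2} \right)^{-1/2} - 1,
\end{equation}
there are no sheets for large $U$, the function $U''$ is bounded there, and $(U')^2 = \mathcal{O}(U)$. By (\ref{energy}), $\Omega A^2 \leq (U')^2 + 2U = \mathcal{O}(U)$. Hence $S \to 0$ and $U'' \to V - 1 < 0$. Integration in $U$ gives $(U')^2 \to -\infty$, which is absurd.

Thus $U$ increases to a finite limit $U_*$, and $A$, $r$ are bounded. So are $J$ and $H$ by (\ref{JH}), and hence $L$ and $Z$. The identities
$$
(U^2 - A^2) U' = UZ + AL, \qquad (U^2 - A^2) A' = AZ + UL
$$
show that the whole state is bounded. We claim that $U' \to 0$ as $\xi \to \xi_*$. If $\xi_* < \infty$, the orbit continues beyond $\xi_*$, and the claim follows from the maximality of $\xi_*$. If $\xi_* = \infty$, it follows from the integrability of $U'$ and from $U'' \geq -1$. In view of Proposition \ref{prop-sheets}, this also gives $U_* > \widehat{U}$.

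As $\xi \to \xi_*$, the first integral (\ref{energy}) now yields
\begin{align}
\label{J-crest}
J &= U \left[ \eps^2 (U - 1)^2 + V^2 (U - r)^2 \right] + o(1), \\
\label{A-crest}
(A')^2 &= \eps^2 (U - 1) \left[ 2 - \Omega (U + 1) \right] + V^2 (U - r) \left[ 2 - \Omega (U + r) \right] + o(1).
\end{align}
By (\ref{J-bound}), $\lim J < \eps^2 K(U_*)$. Comparing with (\ref{J-crest}), we find $U_* < \Omega (U_* + 1)^2 - U_* - 2$, that is, $\Omega (U_* + 1) > 2$. This is (\ref{height}). The first term on the right of (\ref{A-crest}) therefore has a negative limit, so $|U - r|$ is bounded away from zero near $\xi_*$. If $r < U$ there, then $U'$ is positive and increasing, contrary to $U' \to 0$. Hence $r > U$, and $U''$ is bounded above by a negative constant near $\xi_*$. All the assertions follow.
\end{proof}

By (\ref{LZ}), $S$ is a $C^1$ solution of the linear equation
\begin{equation}
\label{SL}
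(U^2 S')' + U (\Omega U - 1) S = 0,
\end{equation}
whose coefficients are continuous even at the sheets. Let $\theta$ be its continuous Pr\"ufer angle, defined by
$$
(S,L) = \sqrt{S^2 + L^2} \, (\sin \theta, \cos \theta), \qquad \theta(-\infty) = \operatorname{arccot} \kappa \in \left( 0,\tfrac{\pi}{2} \right).
$$
At each zero of $A$, we have $\theta \in \pi \mathbb{Z}$ and $\theta' = U^{-2} > 0$. We set $\Theta(\Omega) = \theta(\xi_*)$.

\begin{proposition}
\label{prop-shooting}
The function $\Theta$ is continuous on $(0,1)$. It is real-analytic near every $\Omega$ for which there are no sheets on $(-\infty,\xi_*)$. A single-hump soliton with $p \geq 0$ nodes exists if and only if (\ref{quantization}) holds.
\end{proposition}

\begin{proof}
By (\ref{tail}), $U' > 0$ on a half-line which can be chosen locally uniformly in $\Omega$. On the remaining bounded interval we use continuous dependence, or analytic dependence if there are no sheets. Since $U''(\xi_*) < 0$, the implicit function theorem gives the stated regularity of $\xi_*$ and of $\Theta$.

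At $\xi_*$ we have $L = UA'$. Hence (\ref{quantization}) implies $A'(\xi_*) = 0$ for even $p$ and $A(\xi_*) = 0$ for odd $p$. Extending $U$ evenly and $A$ evenly or oddly about $\xi_*$, we obtain a single-hump soliton, and it has $p$ nodes by the definition of $\theta$. Conversely, a single-hump soliton and its mirror image about the maximum of $U$ are both translates of the unstable orbit, up to the sign of $A$, and they have the same maximum point. Thus $A$ is even or odd about that point, and counting its zeros gives (\ref{quantization}).
\end{proof}

\section{Existence of solitons with nodes}
\label{sec-4}

\subsection{The range of the shooting function}

We begin with frequencies close to the plasma frequency.

\begin{proposition}
\label{prop-small}
For every $V \in (0,1)$, we have $\Theta(\Omega) < \pi$ if $\Omega$ is close enough to $1$.
\end{proposition}

\begin{proof}
Let $\Omega > \frac{3}{4}$ and $U_2 = 2/\Omega - 1$, so that $\Omega U_2 - 1 = \kappa^2$ and $U_2 < U_*$. Since $r > 1$, we have $A^2 < U^2 - 1$. Hence $S^2 \leq 1 - U_2^{-2} \leq 4 \kappa^2$ for $U \leq U_2$. At $U = U_2$, we also have $J \leq K(U_2) = U_2 (U_2 - 1)^2$, which gives $Q \leq 4 \kappa^2$. By (\ref{Q}), $S^2 \leq 4 \kappa^2$ on all of $(-\infty,\xi_*]$. If $2 \kappa < V$, then (\ref{U-S}) implies
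$$
0 \leq \frac{1}{2} (U')^2 \leq \int_1^U \left[ V (1 - 4 \kappa^2 - \eps^2 t^{-2})^{-1/2} - 1 \right] dt.
$$
For $\kappa = 0$, the integrand is negative for all $t > 1$. Therefore $U_* \to 1$ as $\Omega \to 1$.

Suppose that $A$ vanishes at a point of $(-\infty,\xi_*]$. At that point $V^2 (r^2 - 1) = U^2 - 1$, and (\ref{energy}) gives, as $\Omega \to 1$,
$$
\frac{J}{U^2} = (A')^2 = (U')^2 + 2 (U - 1) \frac{r - U}{r + 1} = (U')^2 + \left( \frac{\eps^2}{V^2} + o(1) \right) (U - 1)^2.
$$
On the other hand, (\ref{J-bound}) gives
$$
\frac{J}{U^2} \leq (V^2 + o(1)) (U')^2 + (\eps^2 + o(1)) (U - 1)^2.
$$
These relations are incompatible because $V < 1$ and $U > 1$. Thus $A$ has no zeros on $(-\infty,\xi_*]$, and $\Theta < \pi$.
\end{proof}

In the opposite direction, a high or fast plasma wave is wide enough to contain many oscillations of the light wave.

\begin{proposition}
\label{prop-large}
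With $y$ defined in (\ref{height}), we have
\begin{equation}
\label{Theta-bound}
\Theta > \pi \left\lfloor \frac{N}{\pi} \right\rfloor, \qquad N = \frac{y \sqrt{2 + y}}{2 (1 + y) \sqrt{1 - V}}.
\end{equation}
Moreover, $\Theta \to \infty$ as $\Omega \to 0$, uniformly in $V \in (0,1)$.
\end{proposition}

\begin{proof}
The first inequality in (\ref{convexity}) gives
\begin{equation}
\label{parabola}
\Omega U(\xi_* - t) - 1 \geq y - \tfrac{1}{2} \Omega (1 - V) t^2, \qquad t \geq 0.
\end{equation}
On the interval $(\xi_* - \ell,\xi_*)$ with $\ell^2 = y/[\Omega (1 - V)]$, the coefficients of (\ref{SL}) thus satisfy
$$
U^2 < \frac{(1 + y)^2}{\Omega^2}, \qquad U (\Omega U - 1) > \frac{y (2 + y)}{4 \Omega}.
$$
The ratio of the second bound to the first is $(N/\ell)^2$. By Sturm's comparison theorem, $S$ vanishes in every open subinterval of length $\pi \ell/N$, which proves (\ref{Theta-bound}).

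If $\Omega < \frac{3}{4}$, then $U' \geq U_1 - 1$ at $U = U_1$ by Proposition \ref{prop-sheets}. Since $U'' \geq -1$, we get $U_* \geq \frac{1}{2} (U_1 - 1)^2$. Hence $y + 1 \geq (3 - 4 \Omega)^2/(32 \Omega)$, and $N \to \infty$ as $\Omega \to 0$, uniformly in $V$.
\end{proof}

\subsection{Absence and presence of sheets}

The criterion (\ref{no-sheets}) does not cover small frequencies. For slow waves it can be improved, because $r$ follows $U$ adiabatically.

\begin{proposition}
\label{prop-slow}
For every $\Omega_0 > 0$, there is $V_* > 0$ such that there are no sheets on $(-\infty,\xi_*)$ if $\Omega_0 \leq \Omega < 1$ and $V \leq V_*$.
\end{proposition}

\begin{proof}
We may assume that $\Omega < \frac{3}{4}$ and $V^2 \leq \frac{1}{8}$. Constants below depend only on $\Omega_0$. We work on the part of the orbit where $U \leq U_1$. There $\phi = U - 1$ is bounded and $-3 \phi \leq g(U) \leq 0$. For $0 < t < 1$, we have $t h(t) \geq (\eps^2 - 3V^2)(1 - t) \geq \frac{1}{2} (1 - t)$. Hence the inequality $H < 0$ gives $\frac{1}{2} (1 - r)^2 \leq |g| (1 - r^2)$, so that
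\begin{equation}
\label{r-rough}
0 < 1 - r \leq 12 \phi.
\end{equation}
Define $R = (1 - g(U))^{-1}$ and $2 c_0 = (1 + 9/(8 \Omega_0))^{-1}$, so that $2 c_0 \leq R \leq 1$.

As long as $r \geq c_0$, the bound (\ref{r-rough}) gives $U'' \leq C \phi$, and hence $\phi \leq U' \leq C \phi$. It follows that $(R^2)'' = \mathcal{O}(\phi)$ and $h(r) = r^{-1} - 1 + \mathcal{O}(V^2 \phi)$. By (\ref{LZ}), the function $Y = \frac{1}{2} (r^2 - R^2)$ satisfies
$$
V^2 Y'' = r^{-1} - R^{-1} + V^2 F, \qquad |F| \leq C \phi.
$$
Let $\mathcal{E} = V^2 (Y')^2 + (r - R)^2/R$. Using $r r' = Y' + R R'$, we compute
$$
\mathcal{E}' = 2 V^2 Y' F - R' (r - R)^2 \left( \frac{2}{r R} + \frac{1}{R^2} \right) \leq C (V^2 + \mathcal{E}) U'.
$$
Since $\mathcal{E}(-\infty) = 0$, Gronwall's inequality in the variable $U$ gives $\mathcal{E} \leq C V^2$, and so $|r - R| \leq C V$. For small $V$, this prevents $r$ from reaching $c_0$, and the estimate holds up to $U = U_1$. Consequently,
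$$
\int_1^{U_1} |G| \, r^2 \, dU \leq \int_1^{U_1} \frac{-G \, dU}{(1 - g)^2} + CV \leq 1 - 2 c_0 + CV.
$$
For small $V$, this is less than $1 - 2V^2$, so (\ref{sheet-condition}) cannot hold.
\end{proof}

At higher speeds, sheets do appear when the frequency is small.

\begin{proposition}
\label{prop-necessary}
If $V^2 > \frac{1}{2}$, then there is a sheet on $(-\infty,\xi_*)$ for all sufficiently small $\Omega > 0$.
\end{proposition}

\begin{proof}
Consider the unstable orbit for $\Omega = 0$. By (\ref{tail}), $Z < 0$ near $-\infty$. As long as $Z < 0$, we have $r < 1$, $U' > 0$, and $g(U) < 0$. Multiplying the second equation in (\ref{LZ}) by $2 r r'$ and integrating, we obtain
$$
\frac{Z^2}{V^2} \geq 2 \int_1^r h(t) t \, dt = (1 - r)^2 \left[ V^2 (1 + 2r) - \eps^2 \right] \geq (2V^2 - 1)(1 - r)^2.
$$
Thus $Z$ stays negative, and $\dot{r} \leq -c (1 - r)$ with $c > 0$. The first four equations in (\ref{tau-system}) are linear with bounded coefficients, so the orbit exists until $r$ reaches zero. This happens transversally at a finite $\tau$. By continuous dependence, the same is true for small $\Omega > 0$, with $U' > 0$ up to that point.
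\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-existence}]
By Propositions \ref{prop-shooting}, \ref{prop-small}, and \ref{prop-large}, equation (\ref{quantization}) has a largest root $\Omega_p \in (0,1)$ for every $p \geq 1$, and these roots decrease strictly with $p$. They converge to zero because $\Theta$ is bounded on every interval $[\Omega_0,1)$ with $\Omega_0 > 0$. Proposition \ref{prop-shooting} provides the solitons, which we center at $\xi = 0$.

For $\Omega = \frac{3}{4}$, we have $y > \frac{1}{4}$ and hence $N > \frac{3}{20} (1 - V)^{-1/2}$. In case (a), this exceeds $\frac{\pi}{2} (p + 2)$, so that $\Theta(\frac{3}{4}) > \frac{\pi}{2} (p + 1)$ by (\ref{Theta-bound}). Therefore $\Omega_p > \frac{3}{4}$, and the soliton is smooth by Proposition \ref{prop-sheets}.

For case (b), we use Proposition \ref{prop-large} to choose $\Omega_0$ such that $\Theta(\Omega_0) > \frac{\pi}{2} (p + 1)$ for all $V$. Then $\Omega_p > \Omega_0$, and Proposition \ref{prop-slow} applies.

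Finally, if $V^2 > \frac{1}{2}$, Proposition \ref{prop-necessary} confines the smooth single-hump solitons to an interval $[\Omega_0,1)$ with $\Omega_0 > 0$. On this interval $\Theta$ is bounded, and so is $p$.
\end{proof}

\begin{remark}
The smooth solitons persist when the ions are mobile and sufficiently heavy. For the mass ratio $\mu$, the equations in \cite{FB01,Kozlov} read
$$
U'' = r^{-1} U - r_i^{-1} U_i, \qquad A'' = (r^{-1} + \mu r_i^{-1} - \Omega) A,
$$
where $U_i = 1 - \mu (U - 1)$ and $U_i^2 - \mu^2 A^2 = \eps^2 + V^2 r_i^2$. This is an analytic perturbation of (\ref{ode}) with the same symmetries. In cases (a) and (b), $\Theta - \frac{\pi}{2}(p+1)$ changes sign on a compact interval of $\Omega$ without sheets. By Proposition \ref{prop-crest}, $\Theta$ extends continuously to small $\mu$ on that interval, so (\ref{quantization}) still has a root.
\end{remark}

\section{Nonexistence results for nodeless solitons}
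\label{sec-5}

\subsection{Absence of a continuous spectrum}

We first relate an arbitrary nodeless soliton to the shooting function.

\begin{lemma}
\label{lem-nodeless}
If (\ref{ode}) has a nodeless soliton, then $\Theta \leq \frac{\pi}{2}$.
\end{lemma}

\begin{proof}
Assume that $A > 0$ and put $b = 1/\Omega$. At a zero of $L$, we have $A' = S U'$, so the left-hand side of (\ref{energy}) is nonnegative. Completing squares on the right-hand side, we get
$$
(b - U)^2 \geq V^2 (b - r)^2 + \eps^2 (b - 1)^2.
$$
If $U \leq b$ at this point, then $A \neq 0$ and the triangle inequality in $\mathbb{R}^2$ give the contradiction
$$
b = (b - U) + U > \sqrt{V^2 (b - r)^2 + \eps^2 (b - 1)^2} + \sqrt{V^2 r^2 + \eps^2} \geq b.
$$
Hence $L' = (1 - \Omega U) A < 0$ at every zero of $L$. As $L$ is positive near $-\infty$ and negative near $+\infty$, it has exactly one zero $\xi_0$. Replacing the soliton by its mirror image if necessary, we may assume that the left derivative of $U$ at $\xi_0$ is nonpositive. Then $\xi_* \leq \xi_0$, so that $S > 0$ and $L \geq 0$ on $(-\infty,\xi_*]$.
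\end{proof}

Suppose now that $\Theta \leq \frac{\pi}{2}$. Then $A > 0$ on $(-\infty,\xi_*]$ and $L(\xi_*) \geq 0$. By (\ref{LZ}), $L$ first increases and then decreases, so that $L > 0$ and $A' > 0$ on $(-\infty,\xi_*)$. The function $M = L/S$ satisfies
$$
M' = U (1 - \Omega U) - \frac{M^2}{U^2}, \qquad M(-\infty) = \kappa.
$$
Put $M_0^2 = \max_{t \geq 1} t^3 (1 - \Omega t) \geq \kappa^2$. Since $M' < 0$ wherever $M > M_0$, we have $M \leq M_0$. Integrating the equation for $M$ gives
\begin{equation}
\label{Riccati}
\int_{\xi_* - T}^{\xi_*} U (\Omega U - 1) \, d\xi \leq M_0 \qquad \mbox{for all } T > 0.
\end{equation}
Here $M_0^2 \leq 27/(256 \Omega^3)$ for all $\Omega$, and $M_0 = \kappa$ for $\Omega \geq \frac{3}{4}$. For $T^2 = 2y/[\Omega (1 - V)]$, the bound (\ref{parabola}) shows that the integral is at least $\Omega^{-1} T \left( \frac{2}{3} y + \frac{8}{15} y^2 \right)$. Thus $\Theta \leq \frac{\pi}{2}$ implies
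\begin{equation}
\label{nodeless-bound}
1 - V \geq \frac{2048}{243} \, y^3 \left( 1 + \frac{4}{5} y \right)^2.
\end{equation}

\begin{proposition}
\label{prop-discrete}
For every $V \in (0,1)$, the roots of $\Theta(\Omega) = \frac{\pi}{2}$ have no accumulation point in $[0,1)$.
\end{proposition}

\begin{proof}
Let $\overline{\Omega} = \min\{ \frac{3}{4}, 1 - (\frac{1 - V}{12})^{1/3} \}$. If $\Omega \leq \overline{\Omega}$, then $y > \kappa^2 \geq \frac{1}{4}$, and the right-hand side of (\ref{nodeless-bound}) exceeds $12 \kappa^6 \geq 1 - V$. Hence $\Theta > \frac{\pi}{2}$ on $(0,\overline{\Omega}]$.

We claim that (\ref{no-sheets}) holds on $[\overline{\Omega},1)$. If $\overline{\Omega} \leq \Omega < \frac{3}{4}$, then $k = 1 - \Omega$ satisfies $V \leq 1 - 12 k^3$ and $\frac{1}{4} < k < 12^{-1/3} < 0.44$. The function $(1 - 12 k^3)^2 (1 + k)$ decreases on $[\frac{1}{4},12^{-1/3}]$, so that
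$$
V^2 (2 - \Omega) \leq \left( \frac{13}{16} \right)^2 \frac{5}{4} < 0.83, \qquad \frac{(3 - 4 \Omega)^2}{8 \Omega} \leq \frac{0.76^2}{4.48} < 0.13.
$$
This proves the claim. By Proposition \ref{prop-shooting}, $\Theta - \frac{\pi}{2}$ is real-analytic on $[\overline{\Omega},1)$. It does not vanish at $\overline{\Omega}$, so its zeros cannot accumulate in this interval.
\end{proof}

\subsection{Speeds close to the speed of light}

It remains to exclude isolated frequencies for fast waves. We do not estimate the small distance between the invariant manifolds. Instead, we determine its sign from the maximum principle on vertical lines in the complex $\xi$-plane.

\begin{proposition}
\label{prop-fast}
There is $V_0 < 1$ such that $\Theta(\Omega) > \frac{\pi}{2}$ for all $V \in (V_0,1)$ and all $\Omega \in (0,1)$.
\end{proposition}

\begin{proof}
Suppose that $\Theta \leq \frac{\pi}{2}$ with $\eps$ small, and translate the orbit so that $\xi_* = 0$. Below, $c$ and $C$ denote positive absolute constants. By (\ref{height}) and (\ref{nodeless-bound}), $y$ and $\kappa$ are small. Hence $\Omega$ and $U_*$ are close to $1$, $M_0 = \kappa$, and $r > 1$ on $(-\infty,0]$. The function $m = A'/A$ satisfies
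\begin{equation}
\label{m-equation}
m' = r^{-1} - \Omega - m^2, \qquad m(-\infty) = \kappa.
\end{equation}
Since $A' > 0$ and $r^{-1} - \Omega < \kappa^2$, we have $0 < m \leq \kappa$ on $(-\infty,0)$.

\medskip
\underline{Step 1: bounds on the real line.} We claim that
\begin{equation}
\label{real-bounds}
\kappa \leq 2 \eps, \qquad A(0) \leq C \eps \kappa.
\end{equation}
By (\ref{convexity}), $U'' \geq -\eps^2 V^{-2} (U_* - 1)$, and $\Omega (U_* - 1) = y + \kappa^2 < 2y$. Therefore $\Omega U(-t) - 1 \geq y (1 - \eps^2 t^2/V^2)$. Taking $T = V/\eps$ in (\ref{Riccati}), we obtain $\kappa \geq 2 y V/(3 \eps) > 2 \kappa^2 V/(3 \eps)$, which gives the first bound.

Taking $T = 1/\kappa$ in (\ref{Riccati}) and using the monotonicity of $U$, we obtain $\Omega U(-1/\kappa) - 1 \leq \kappa^2$. On the interval $[-2/\kappa,-1/\kappa]$, we thus have $U - 1 \leq 3 \kappa^2$. We also have $A \geq e^{-2} A(0)$ there, because $m \leq \kappa$. By (\ref{convexity}), $U'' \geq c A(0)^2 - C \eps^2 \kappa^2$ on this interval. Integrating twice, with $U' > 0$ and $U > 1$, gives $c A(0)^2 - C \eps^2 \kappa^2 \leq 6 \kappa^4$. The second bound follows.

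\medskip
\underline{Step 2: continuation to a half-plane.} Write $\xi = s + i \eta$. We call $s_0 < 0$ {\em admissible} if $U$, $A$, and $r$ extend holomorphically to an open half-plane containing $\{ s \leq s_0 \}$ and satisfy
\begin{equation}
\label{admissible}
A \neq 0, \quad \Re m > 0, \quad |U - 1| < \eps, \quad |r - 1| < \eps \qquad \mbox{for } s \leq s_0.
\end{equation}
Equations (\ref{ode}), (\ref{LZ}), and (\ref{m-equation}) persist under continuation. The functions $U$, $r$, $m$, and $f = A^2$ have period $\pi/\kappa$ in $\eta$. They are holomorphic functions of $e^{2 \kappa \xi}$ in a disk, and are real on its real diameter. By (\ref{tail}) and compactness, the admissible numbers form an open interval $(-\infty,s_1)$ with $s_1 \leq 0$.

Put $z = e^{2 \kappa (\xi - s_1)}$. In the unit disk, $z f_z/f = m/\kappa$ has positive real part and equals $1$ at $z = 0$; in other words, $f$ is starlike. By Herglotz's theorem, there is a probability measure $\nu$ on the unit circle such that
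$$
m = \kappa \int \frac{1 + \zeta z}{1 - \zeta z} \, d\nu(\zeta), \qquad f = a z \exp\left( -2 \int \log (1 - \zeta z) \, d\nu(\zeta) \right),
$$
with $a > 0$. From $|1 - \zeta z| \leq 2$ and Jensen's inequality, we obtain
\begin{equation}
\label{Koebe}
\frac{a |z|}{4} \leq |f| \leq a |z| \int \frac{d\nu(\zeta)}{|1 - \zeta z|^2}.
\end{equation}
Letting $z \to 1$ along the real axis gives $a \leq 4 A(0)^2 \leq C \eps^2 \kappa^2$. Hence, on the line $s = s_1 - d$ with $d > 0$,
$$
|m| \leq \kappa \coth (\kappa d) \leq \kappa + \frac{1}{d}, \qquad |f| \leq \frac{a}{4 \sinh^2 (\kappa d)} \leq \frac{C \eps^2}{d^2},
$$
and
$$
\int_0^{\pi/\kappa} |f| \, d\eta \leq \frac{\pi a}{2 \kappa \sinh (2 \kappa d)} \leq \frac{C \eps^2}{d}.
$$
We use these bounds for $d \geq \eps^{-1/2}$. For smaller $d$, we integrate the equation for $A$ horizontally from the line $d = \eps^{-1/2}$, on which $|A'| \leq 3 \eps^{1/2} |A|$. Since $|r^{-1} - \Omega| \leq 3 \eps$, Gronwall's inequality shows that $|A| + \eps^{-1/2} |A'|$ grows at most by a factor $C$. Thus, on every vertical line with $s < s_1$,
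\begin{equation}
\label{f-bounds}
|f| \leq C \eps^3, \qquad \int_0^{\pi/\kappa} |f| \, d\eta \leq C \eps^{5/2}.
\end{equation}

Next, we have
$$
\frac{U}{r} = (1 - X)^{-1/2}, \qquad X = \frac{f - \eps^2 (U^2 - 1)}{V^2 U^2} = \mathcal{O}(\eps^3).
$$
On a vertical line, the first equation in (\ref{ode}) therefore takes the form
$$
(-\partial_\eta^2 + \eps^2)(U - 1) = \mathcal{O}(|f| + \eps^4).
$$
Since $U$ is bounded, $U - 1$ is the convolution of the right-hand side with $(2 \eps)^{-1} e^{-\eps |\eta|}$. The period $\pi/\kappa$ is at least $1/\eps$ by (\ref{real-bounds}). Summing (\ref{f-bounds}) over the periods, we get
\begin{equation}
\label{improved}
|U - 1| + |r - 1| \leq C \eps^{3/2} \qquad \mbox{for } s < s_1.
\end{equation}
Horizontal integration from a fixed vertical line shows that $U'$ and $A'$ are bounded as well. The solution thus stays in a compact subset of the region where the vector field of (\ref{ode}) is holomorphic. By Cauchy's existence theorem, it extends to a larger half-plane. On the line $s = s_1$, the bounds (\ref{f-bounds}) and (\ref{improved}) remain valid, $A \neq 0$ by (\ref{Koebe}), and $\Re m \geq 0$.

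\medskip
\underline{Step 3: the maximum principle.} Fix $s \leq s_1$ and consider the segment $0 \leq \eta \leq \pi/(2 \kappa)$. At both ends, $U$, $r$, $m$, and $f$ are real. Along the segment, $\partial_\eta \arg f = 2 \Re m \geq 0$, and $\arg f$ runs from $0$ to $\pi$ because $f/z$ has no zeros in the closed disk and is positive on the real diameter. Hence $\Im f \geq 0$, and $\Im f$ is not identically zero.

Since $V^2 (r/U)^2 = 1 - (\eps^2 + f) U^{-2}$ and $r/U$ is close to $1$, the function $\Im (U/r)$ is a positive continuous multiple of
$$
\Im \frac{\eps^2 + f}{U^2} = \Re (U^{-2}) \, \Im f - \frac{2 \Re (\eps^2 + f) \, \Re U}{|U|^4} \, \Im U.
$$
By (\ref{f-bounds}) and (\ref{improved}), the imaginary part of the first equation in (\ref{ode}) can then be written as
$$
(-\partial_\eta^2 + c_1) \Im U = c_2 \Im f,
$$
with positive continuous functions $c_1$ and $c_2$. The strong maximum principle and Hopf's lemma give $\Im U > 0$ inside the segment and $\partial_\eta \Im U > 0$ at $\eta = 0$. By the Cauchy--Riemann equations, the last inequality means that $U'(s) > 0$. This holds for $s = s_1$, whereas $U'(0) = 0$. Therefore
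\begin{equation}
\label{s1}
s_1 < 0.
\end{equation}

Similarly, the imaginary part of the second equation in (\ref{LZ}) is
$$
\left( -\tfrac{1}{2} V^2 \partial_\eta^2 + c_3 \right) \Im (r^2) = (4 \Omega \Re U - 3) \Im U,
$$
where
$$
c_3 = \frac{V^2 (4 \Omega \Re r - 3) + \eps^2 |r|^{-2}}{2 \Re r} > 0.
$$
Hence $\Im r > 0$ inside the segment. It follows that $r' = \partial_\eta \Im r \leq 0$ at its upper end. As this is true for all $s \leq s_1$, we have $r \leq 1$ on the half-line $\eta = \pi/(2 \kappa)$, $s \leq s_1$.

\medskip
\underline{Step 4: the first contact.} The number $s_1$ is not admissible. By (\ref{s1}) and Step 2, the only possible reason is that $\Re m = 0$ at some point $s_1 + i \eta$. By periodicity and complex conjugation, we may take $0 \leq \eta \leq \pi/(2 \kappa)$. The case $\eta = 0$ is impossible because $m > 0$ on $(-\infty,0)$. If $\eta = \pi/(2 \kappa)$, then $m = 0$ at this point, and (\ref{m-equation}) with $r \leq 1$ gives $m' \geq \kappa^2 > 0$. This is impossible because $m$ is positive to the left of the point.

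In the remaining case, $\Re m$ has a minimum along the vertical line, so that $\Im m' = -\partial_\eta \Re m = 0$. Moreover, $m^2$ is real since $m$ is purely imaginary. By (\ref{m-equation}), $r$ is real at this point, which contradicts $\Im r > 0$. Hence the assumption $\Theta \leq \frac{\pi}{2}$ is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-nodeless}]
The first assertion follows from Propositions \ref{prop-shooting} and \ref{prop-discrete}, and the second from Lemma \ref{lem-nodeless} and Proposition \ref{prop-fast}.
\end{proof}

\end{document}
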